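\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathfrak E}
\newcommand{\G}{\mathfrak G}
\newcommand{\T}{\mathfrak T}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\HH}{\mathbb H}
\newcommand{\tH}{\widetilde{\mathbb H}}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\pa}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
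\newcommand{\Vect}{\operatorname{Vect}}

\begin{document}

\title{Hilbert schemes and the Lie superalgebra $E(5|10)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a smooth projective surface $X$ we attach the cohomology $\E_X$ of
Kac's exceptional Lie superalgebra $E(5|10)$ on a Calabi--Yau fivefold
fibred over $X$. It extends the Heisenberg algebra of Nakajima and
Grojnowski and the $\W$ algebra of Li, Qin and Wang. For every $X$ we
represent all of $\E_X$ by operators on the cohomology of the Hilbert
schemes $\Xn$, with zero modes adjoined, and we compute all their
commutators. These differ from the brackets of $\E_X$ by two explicit
cocycles, with coefficients $\chi(\cO_X)$ and $K^2$. For K3 and abelian
surfaces this determines the Lie superalgebra generated by Nakajima's
operators, Lehn's operator and contraction with the Poisson bivector.
After twisting by an ample line bundle the cocycles disappear. In
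particular, $E(5|10)$ itself acts faithfully on the twisted Hodge
cohomology of the Hilbert schemes of $\mathbb P^2$, with one zero mode
adjoined.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X$ be a smooth projective complex surface and let $\Xn$ be its
Hilbert scheme of $n$ points. Successively larger Lie algebras have been
found to act on $\HH_X=\bigoplus_n H^*(\Xn,\C)$: a Heisenberg algebra by
Nakajima and Grojnowski \cite{Nak,Gro}, a Virasoro algebra by Lehn
\cite{Leh}, and an algebra $\W_X$ of type $\W_{1+\infty}$ by Li, Qin and
Wang \cite{LQW}. Its deformation by the canonical class $K$ is studied
in \cite{MMSV}. All of these depend only on the cohomology ring and the
Chern classes of $X$, and they miss some basic operators. On a K3
surface, for instance, $\W_X$ contains the cup product with the
symplectic form but not its Lefschetz dual, whose expression in
Heisenberg operators has denominators \cite{Obe}.

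Li, Qin and Wang also asked whether string theory explains their
algebra. The relevant object is the fivebrane of M-theory, which is
related to $\W_{1+\infty}$ in \cite{Cos}. Raghavendran, Saberi and
Williams \cite{RSW} found that twisted eleven-dimensional supergravity
has a much larger symmetry. It is an extension of Kac's exceptional
simple Lie superalgebra $E(5|10)$ \cite{Kac}, formed by the
divergence-free vector fields and the closed $2$-forms on $\C^5$.
Raghavendran and Williams \cite{RW} decomposed this algebra along a
fivebrane and matched the lowest piece with the free fields on the
brane. They conjectured that the modes of these fields act on functions
on a moduli space of rank one Higgs bundles over a surface.

The main goal of this paper is to make the whole of $E(5|10)$ act, for
every projective surface. Let $Z$ be the product of the total space of
$K$ with $\C^*\times\C$. The Dolbeault cohomology of $E(5|10)$ on $Z$
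gives a graded Lie superalgebra $\E_X$. Its negative part is Nakajima's
Heisenberg algebra with finitely many zero modes added, and the
corresponding Fock space is $\tH_X=\Sym H^*(X,K)\otimes\HH_X$.
Theorem~\ref{main} constructs operators $\rho(x)$ on $\tH_X$, for all
$x\in\E_X$, such that
\begin{equation}\label{intro}
[\rho(x),\rho(y)]=\rho([x,y])-\frac{\chi(\cO_X)}{2}\,P(x,y)
+\frac{K^2}{12}\,G(x,y).
\end{equation}
Here $P$ is the cocycle familiar from toroidal Lie algebras, and $G$ is
the Gelfand--Fuks cocycle of a moving curve. The values of $P$ lie in
$\rho(\E_X)$, whereas those of $G$ cannot be brought into it. So $K^2$
is exactly the obstruction to linear commutation relations. The reason
for this coefficient is Noether's formula.

Let us describe two further results. When $K$ is trivial, the algebra
$\W_X$ is a subquotient of $\rho(\E_X)$, and the Lefschetz dual of the
symplectic form is a linear vector field on $Z$. Theorem~\ref{geom}
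determines the Lie superalgebra that they generate. For a K3 surface it
is a toroidal algebra in three variables. Next, $Z$ can be twisted by a
line bundle $L$ on $X$. By a theorem of Fu \cite{Fu}, the Fock space is
then built from the Hodge cohomology of $\Xn$ with coefficients in the
induced line bundle. Theorem~\ref{ample} shows that for ample $L$ no
correction is needed on any surface. For $(\mathbb P^2,\cO(1))$ the
degree zero part of our algebra is $E(5|10)$ itself.

The proofs avoid operator product expansions. We use a prolongation
argument in the spirit of \cite{GS}: an operator is determined up to a
scalar by its commutators with the Heisenberg algebra. The Dolbeault
grading then kills every obstruction except one, which is a
finite-dimensional supertrace.

The closest earlier work, besides \cite{LQW} and \cite{RW}, concerns
toroidal algebras. The cocycle $P$ is due to Eswara Rao, Moody and
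Larsson \cite{EM,Lar}, and Larsson represents vector fields on functions
of a curve. Billig \cite{Bil1,Bil2} constructed vertex representations
of divergence-free toroidal algebras when a total central charge equals
$26$. The abstract K3 case of our theorem is a variant of his result,
with $26=2\cdot3+h^{1,1}$. We have not found in the literature its
realization on Hilbert schemes, the formula (\ref{intro}), or the action
of all of $E(5|10)$.

Two limitations should be stated. We treat only Hilbert schemes, that
is, a single fivebrane. And we identify generators with cup products and
contractions only when $K$ and $L$ are trivial. In the other cases our
operators, like those of $\W_X$ in \cite{LQW}, are defined as
polynomials in the Heisenberg operators.

The paper is organized as follows. Sect.~\ref{s2} defines the
superalgebras. Sect.~\ref{s3} recalls what we need about Hilbert schemes
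and places the $\W$ algebra in $\E_X$. Sect.~\ref{s4} contains the
prolongation argument. The main theorems are stated in Sect.~\ref{s5},
and the proof of (\ref{intro}) is given in Sect.~\ref{s6}.

\section{\bf The definition of the superalgebras}\label{s2}

Let $L$ be a line bundle on the smooth connected projective surface $X$.
Let $Y$ be the complement of the zero section in $L$, and let $Z\to Y$
be the total space of the pullback of $\cO_X\oplus K$. Locally $Z$ has
coordinates $x_1,x_2$ on $X$, and $z,w,s$ on the fibres of $L,\cO_X,K$.
We write $dt=dz/z$ and $\pa_t=z\pa_z$. With $\theta=s\,dx_1\wedge dx_2$
the tautological $2$-form,
\[
\Omega=dw\wedge dt\wedge\pa\theta
\]
is a global volume form on $Z$.

Let $\cA^{p,i}$ be the space of smooth $(0,i)$-forms on $X$ with values
in the direct image of the algebraic sheaf $\Omega^p_Z$. Locally its
elements are sums of terms $\bar a\otimes\varphi$. Here $\bar a$ is a
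product of the $d\bar x_j$, and $\varphi$ is a $(p,0)$-form which is
smooth in $x$ and polynomial in $z^{\pm1},w,s$. The differential $\pa$
acts on $\varphi$. Put
\[
\cA=\cA^{3,\bullet}/\pa\cA^{2,\bullet}\ \oplus\
\cA^{1,\bullet}/\pa\cA^{0,\bullet},
\]
where $3$-forms are even, and $1$-forms and the $d\bar x_j$ are odd. A
$3$-form $\beta$ determines a divergence-free vector field $\xi_\beta$
by $\iota_{\xi_\beta}\Omega=\pa\beta$. For $3$-forms $\beta,\beta'$ and
$1$-forms $A,A'$ set
\begin{equation}\label{bracket}
[\beta,\beta']=\mathcal L_{\xi_\beta}\beta',\qquad
[\beta,A]=-[A,\beta]=\mathcal L_{\xi_\beta}A,\qquad
[A,A']=A\wedge\pa A',
\end{equation}
where $\mathcal L_\xi=\pa\iota_\xi+\iota_\xi\pa$. We extend this over
the $d\bar x_j$ by the sign rule. In terms of $\xi_\beta$ and $\pa A$,
these are the brackets of $E(5|10)$.

\begin{lemma}
$(\cA,\bar\pa)$ is a differential Lie superalgebra.
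\end{lemma}

\begin{proof}
The brackets respect exact forms, and $\bar\pa$ is a derivation. The
symmetry conditions follow from
\[
\mathcal L_{\xi_\beta}\beta'+\mathcal L_{\xi_{\beta'}}\beta
=\pa(\iota_{\xi_\beta}\beta'+\iota_{\xi_{\beta'}}\beta),\qquad
A\wedge\pa A'-A'\wedge\pa A=-\pa(A\wedge A').
\]
The operator $\mathcal L_{\xi_\beta}$ is a derivation of $\wedge$ which
commutes with $\pa$ and kills $\Omega$. This gives every Jacobi identity
involving a $3$-form. The remaining identity is the polarization of the
following statement: if $\omega$ is a $2$-form and
$\iota_\xi\Omega=\omega\wedge\omega$, then $\iota_\xi\omega=0$. At a
point where $\omega$ has rank at most $2$ we have $\xi=0$, and where it
has rank $4$ the vector $\xi$ spans its kernel.
\end{proof}

The bracket preserves three gradings. The {\em degree} is the Dolbeault
degree $i\in\{0,1,2\}$. The {\em weight} $m$ is the eigenvalue of
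$\mathcal L_{\pa_t}$. The {\em level} $k$ is the eigenvalue of
$\mathcal L_N$, where $N=w\pa_w+s\pa_s$, minus $2$ on $3$-forms and
minus $1$ on $1$-forms. We write the degree as a superscript, the level
as a subscript and the weight in parentheses. We call $k+i$ the
{\em charge}.

We shall use the following consequence of Cartan's formula. A form with
nonzero eigenvalue for $\mathcal L_N$ is congruent, modulo exact forms,
to a unique form killed by $\iota_N$, and its class is determined by its
differential. The same holds for $\pa_t$. In particular, in level
$k\ge-1$ we may identify $\beta$ with $\xi_\beta$.

\begin{lemma}\label{negative}
The cohomology of $\cA$ in negative levels is as follows.
\begin{enumerate}
\item[(i)] Level $-2$ is central. It consists of the classes
$dt\wedge\gamma$ with $\gamma\in H^*(X,K)$.
\item[(ii)] In level $-1$ and weight $m$, the $3$-forms contribute
\[
H^*(X,L^{-m})\,\pa_w\ \oplus\ H^*(X,K\otimes L^{-m})\,\pa_s .
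\]
The $1$-forms contribute $H^*(X,\Omega_X^1\otimes L^{-m})$ if $m\ne0$,
and a central subspace if $m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_X$ be the algebra of smooth forms on $X$. By the
$\pa\bar\pa$-lemma, $\pa A_X$ is acyclic for $\bar\pa$. Level $-2$
consists of the top forms on $Y$, and these have $\xi_\beta=0$. They are
exact in nonzero weight. In weight zero they give the complex
$A_X^{2,\bullet}/\pa A_X^{1,\bullet}$. This proves (i).

Part (ii) follows from Cartan's formula, except for the $1$-forms of
weight zero. For a Hermitian metric on $L$ put $\vartheta=\pa\log|z|^2$.
The forms of weight zero on $Y$ are $A_X\oplus\vartheta A_X$, and
$\pa\vartheta=0$. So the $\pa$-exact ones form an extension of two
copies of $\pa A_X$, which is acyclic. Hence each class in question has
a $\pa$-closed representative, and it is central by (\ref{bracket}).
\end{proof}

\begin{definition}
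The Lie superalgebra $\E_{X,L}$ is the quotient of $H(\cA,\bar\pa)$ by
the $1$-forms of level $-1$ and weight $0$, and by the classes
$dt\wedge\gamma$ with $\int_X\gamma=0$. Its level $-2$ part is spanned
by
\[
C=dt\wedge\mu,\qquad\text{where }\mu\in H^{2,2}(X)\text{ and }
\textstyle\int_X\mu=-1 .
\]
We write $V$ for its level $-1$ part, and $\E_X=\E_{X,\cO}$. When $X$
and $L$ are understood we write $\E$.
\end{definition}

The spaces $V(m)$ are finite-dimensional. The bracket pairs $V^i(m)$
perfectly with $V^{2-i}(-m)$: up to sign it is the Serre pairing between
the two kinds of vector fields, and $m$ times the Serre pairing on
$1$-forms. Thus $\E_{<0}=\C C\oplus V$ is a Heisenberg superalgebra.

\section{\bf Basics on Hilbert schemes and the $\W$ algebra}\label{s3}

We use the sign conventions of \cite{LQW}, with complex coefficients.
Let $\mathfrak d$ be the cup product with $c_1(\cO_X^{[n]})$. Let $e$ be
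the Euler number of $X$ and put $\chi=\chi(\cO_X)$. Let $L_n$ be the
line bundle on $\Xn$ obtained by descending $L^{\boxtimes n}$ to the
symmetric product and pulling back. Put
\[
\HH_{X,L}=\bigoplus_{n,p,q}H^q(\Xn,\Omega^p\otimes L_n).
\]
In the next theorem, (i) and (ii) are due to Nakajima, Grojnowski and
Lehn (see \cite[Theorem 3.1]{LQW}), (iii) is \cite[Section 5]{LQW}, and
(iv) is \cite[Theorem 1.1]{Fu}.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] $\HH_X$ is the Fock space of operators $\fa_m(\gamma)$, for
$m\neq0$ and $\gamma\in H^*(X)$, satisfying
$[\fa_m(\gamma),\fa_n(\gamma')]=-m\,\delta_{m,-n}\int_X\gamma\gamma'$.
For $m>0$ and $\gamma\in H^{p,q}$, the creation operator
$\fa_{-m}(\gamma)$ has Hodge type $(p+m-1,q+m-1)$.

\item[(ii)] Put $\fa_0=0$. There are normally ordered quadratic
operators $\mathfrak L_m(\gamma)$ with
$[\mathfrak L_m(\gamma),\fa_n(\gamma')]=-n\,\fa_{m+n}(\gamma\gamma')$.
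The operator $\mathfrak L_0(\gamma)$ is the cup product with the class
that $\gamma$ induces on $\Xn$. If $K=0$, then
$[\mathfrak d,\fa_n(\gamma)]=n\,\mathfrak L_n(\gamma)$.

\item[(iii)] The Lie superalgebra $\W_X$ is spanned by the identity and
by operators $\mathfrak J^p_m(\gamma)$, $p\ge0$, of degree $p+1$ in the
$\fa_n$. They satisfy $\mathfrak J^0_m=-\fa_m$ and
\[
[\mathfrak J^p_m(\gamma),\mathfrak J^q_n(\gamma')]\equiv
(qm-pn)\,\mathfrak J^{p+q-1}_{m+n}(\gamma\gamma')
\]
modulo scalars and $\mathfrak J^{p+q-3}_{m+n}(H^4(X))$. If $K=0$, then
$\mathfrak J^2_0(1)=2\mathfrak d$.

\item[(iv)] There is a canonical isomorphism of superspaces
\[
\HH_{X,L}\cong\Sym\Big(\bigoplus_{m>0}\bigoplus_{p,q}
H^q(X,\Omega^p_X\otimes L^m)\Big).
\]
\end{enumerate}
\end{theorem}

Let $\tH$ be the Fock space of $\E_{<0}$ on which $C=1$ and whose vacuum
is killed by $V(m)$ for $m>0$ and by the zero modes $H^*(X,\cO)\pa_w$.
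It is graded by weight and by charge. By Lemma~\ref{negative} and
Theorem~\ref{known}(iv),
\[
\tH=R\otimes\HH_{X,L},\qquad R=\Sym\big(H^*(X,K)\pa_s\big).
\]
We let $\mathfrak m\subset R$ be the augmentation ideal.

For the rest of this section let $L$ be trivial. For
$h,h'\in\C[z^{\pm1},w]$ put
\[
\xi_h=h_t\pa_w-h_w\pa_t,\qquad \{h,h'\}=\xi_h(h'),\qquad
\lambda_h=\Big(\int_0^wh\,dw\Big)dt .
\]
For a $d$-closed form $\gamma$ of type $(p,q)$, with the $d\bar x_j$
written on the left, define $J(h,\gamma)\in\E_X$ by
\[
J(h,\gamma)=\gamma\otimes h\,\pa\theta\ \ (p=0),\qquad
h\gamma\ \ (p=1),\qquad \lambda_h\wedge\gamma\ \ (p=2).
\]
In the last case $\lambda_h$ multiplies the holomorphic factor. This
element depends only on the class of $\gamma$. If $h$ is homogeneous of
degree $r$ in $w$, it has level $r-1$.

\begin{lemma}\label{J}
For $h=z^mw^r$ and $h'=z^nw^{r'}$ we have
\[
[J(h,\gamma),J(h',\gamma')]=J(\{h,h'\},\gamma\gamma')
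-m\,\delta_{m,-n}\,\delta_{r+r',0}\Big(\int_X\gamma\gamma'\Big)C .
\]
\end{lemma}

\begin{proof}
Moving the $d\bar x_j$ to the left gives the same sign on both sides, so
we consider only the holomorphic factors. The vector field of
$h\,\pa\theta$ is $\xi_h$, and that of $\lambda_h\wedge\gamma$ is
$h\gamma\,\pa_s$. This settles the cases $p+p'\le1$, and shows that both
sides vanish for $p+p'\ge3$. For $p+p'=2$ the bracket is
$-h\,dh'\wedge\gamma\gamma'$ modulo exact forms. The $1$-form
$-h\,dh'-\lambda_{\{h,h'\}}$ on $\C^*\times\C$ is closed. Restricting to
$w=0$ shows that its class is $m\,\delta_{m,-n}\delta_{r+r',0}\,dt$.
\end{proof}

Since $\{h,h'\}=(r'm-rn)z^{m+n}w^{r+r'-1}$, these are the defining
relations of the algebra $\widehat\W(H^*(X))$ of \cite[Section 2]{LQW}.
For $m\ne0$ the elements $J(z^m,\gamma)$ span $V(m)$. From now on, for
trivial $L$, we identify $\tH$ with $\tH_X=R\otimes\HH_X$ by setting
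$J(z^m,\gamma)=-\fa_m(\gamma)$. Then $H^{p,q}(\Xn)$ has weight $-n$ and
charge $q-n$.

\section{\bf Polynomial operators on the Fock space}\label{s4}

In this section $L$ is arbitrary. Choose a homogeneous basis of $V$. Let
$\cP_d$ be spanned by the possibly infinite sums of monomials of degree
$d$ in this basis having one fixed total weight. We regard such a sum as
an operator on $\tH$ by putting positive weights to the right, negative
weights to the left, and supersymmetrizing the zero modes. The
commutator with $v\in V$ is then a partial derivative. Hence
\[
T\longmapsto[\cdots[T,v_1],\dots,v_d]
\]
identifies $\cP_d$ with the span of the weight-homogeneous
supersymmetric $d$-linear forms on $V$. Put $\cP=\bigoplus_d\cP_d$.

\begin{lemma}\label{poincare}
\begin{enumerate}
\item[(i)] An operator on $\tH$ which supercommutes with $V$ is a
scalar.
\item[(ii)] Let $D:V\to\cP_{\le d}$ be homogeneous for weight and
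parity, and suppose that $[Dv,v']$ is supersymmetric in $v$ and $v'$.
Then $D=[T,\,\cdot\,]$ for some $T\in\cP_{\le d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vacuum generates $\tH$ and spans the common kernel of the
annihilation operators. This gives (i). For (ii), treat each component
$D_j:V\to\cP_j$ separately. The form
$[\cdots[D_jv_0,v_1],\dots,v_j]$ is supersymmetric, so it comes from an
element of $\cP_{j+1}$.
\end{proof}

In particular, let $a$ be a homogeneous endomorphism of $V$ which is
skew for the pairing. It determines $Q(a)\in\cP_2$ with $[Q(a),v]=av$.
By Wick's theorem,
\[
[Q(a),Q(b)]=Q([a,b])+c(a,b),
\]
where the scalar $c(a,b)$ collects the double contractions. It vanishes
unless $a$ and $b$ have opposite nonzero weights. If $a$ has weight
$m>0$ and $b$ has weight $-m$, then
\begin{equation}\label{tate}
c(a,b)=-\frac12\sideset{}{'}\sum_{j=0}^m\str\big(ab\,|\,V(j)\big).
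\end{equation}
Here and below, a prime means that the terms at the ends of the range
are counted with coefficient $\frac12$. We also write $Q$ and $c$ for
their pullbacks to elements of level $0$. By the charge grading, $c$
vanishes on $\E_0\times\E_0$ outside $\E_0^0\times\E_0^0$.

The following proposition reduces all our theorems to level $0$.

\begin{proposition}\label{extend}
Let $\G=\bigoplus_{k\ge-2}\G_k$ be a Lie superalgebra with
\[
\G_{<0}=\E_{<0},\qquad C\text{ central},\qquad
[\G_k,\G_l]\subset\G_{k+l}\oplus\G_{k+l-2}.
\]
Suppose that $\G$ is compatibly graded by weight and charge, and that
$\G_k$ has only charges $\ge k$. Then every graded action of $\G_{\le0}$
on $\tH$ extending that of $\E_{<0}$ extends uniquely to a graded action
$\rho$ of $\G$. Moreover $\rho(\G_k)\subset\cP_{\le k+2}$.
\end{proposition}

\begin{proof}
We have $\rho(\G_0)\subset\cP_{\le2}$ by Lemma~\ref{poincare}. Let
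$k\ge1$, and suppose that $\rho$ is defined on $\G_{<k}$ and satisfies
\begin{equation}\label{recursion}
[\rho(x),v]=\rho([x,v])\qquad(v\in V).
\end{equation}
For homogeneous $x\in\G_k$ put $Dv=\rho([x,v])$. Then
$[Dv,v']=\rho([[x,v],v'])$. This is supersymmetric by the Jacobi
identity, since $[v,v']$ is central. By Lemma~\ref{poincare} there is
$\rho(x)\in\cP_{\le k+2}$ satisfying (\ref{recursion}), with the parity,
weight and charge of $x$. It is unique because that charge is positive.

For $x\in\G_k$ and $y\in\G_l$ put
$\delta(x,y)=[\rho(x),\rho(y)]-\rho([x,y])$. This is zero if $k<0$, if
$l<0$, or if $k=l=0$. In the other cases we use induction on $k+l$. By
(\ref{recursion}) and the Jacobi identity,
\[
[\delta(x,y),v]=\delta(x,[y,v])\pm\delta([x,v],y)=0 .
\]
So $\delta(x,y)$ is a scalar. Its charge is at least $k+l>0$, so it
vanishes.
\end{proof}

We now construct the algebras $\G$ to be used. Let $\F_d\subset\cP_d$
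consist of the sums which involve only $V^2$, and put
$\F=\bigoplus_d\F_d$. These operators supercommute. Since $V^2$ is dual
to $V^0$, we regard them as polynomial functions on $V^0$, an element
$\beta\in V^2$ being the function $v\mapsto[v,\beta]/C$.

The subalgebra $V^0\subset\E^0$ is abelian and complementary to
$\E^0_{\ge0}$. So $\F$ is the graded $\E^0$-module coinduced from the
trivial $\E^0_{\ge0}$-module. Explicitly, $x\in\E^0$ acts as the vector
field
\begin{equation}\label{field}
v\longmapsto(e^{\ad v}x)_{-1}\qquad\text{on }V^0 .
\end{equation}
The coefficient of $C$ is an $\E^0_{\ge0}$-invariant linear form on
$\E^2$. It therefore gives an $\E^0$-equivariant map
\begin{equation}\label{symbol}
\E^2\to\F,\qquad\beta\mapsto F_\beta,\qquad
F_\beta(v)\,C=(e^{\ad v}\beta)_{-2}.
\end{equation}

Let $\nu$ be an even $2$-cocycle on $\E^0$ with values in $\F$. Assume
that it preserves weight and that
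$\nu(\E^0_k,\E^0_l)\subset\F_{k+l}$. Pull back $\F$ and $\nu$ along the
projection $\E\to\E^0$, and form the abelian extension of $\E$ by $\F$
that they define. The elements $\beta-F_\beta$ span an ideal of this
extension, because $[\E^{\ge1},\E^2]=0$. We call the quotient
\[
\G^\nu=\E^0\oplus\E^1\oplus\F .
\]
Give $\F_d$ level $d-2$ and charge $d$. Then $\G^\nu$ satisfies the
hypotheses of Proposition~\ref{extend}.

\begin{proposition}\label{criterion}
Suppose that there is an even linear form $\lambda$ on $\E_0^0$,
supported in weight $0$, such that
\[
c(x,y)=\nu(x,y)+\lambda([x,y])\qquad(x,y\in\E_0^0).
\]
Then there is a graded linear map $\rho:\E\to\cP$ which extends the
action of $\E_{<0}$, equals $Q+\lambda$ on $\E_0$, and satisfies
\[
[\rho(x),\rho(y)]=\rho([x,y])+\nu(x,y)\qquad(x,y\in\E).
\]
For $\beta\in\E^2$ we have $\rho(\beta)=F_\beta$. For $x\in\E_k$ we have
$\rho(x)\in\cP_{\le k+2}$, and its component $\rho^{\rm top}(x)$ of
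degree $k+2$ satisfies $[\rho^{\rm top}(x),v]=\rho^{\rm top}([x,v])$.
\end{proposition}

\begin{proof}
Extend $\lambda$ by zero in positive charge. The hypothesis says that
$Q+\lambda$ defines an action of $\G^\nu_{\le0}$, so
Proposition~\ref{extend} applies. The given action of $\F$ satisfies
(\ref{recursion}), so it agrees with $\rho$. The last assertion is the
top component of (\ref{recursion}).
\end{proof}

\section{\bf Action of the superalgebras on $\tH$}\label{s5}

In this section we state the main theorems. The proof of
Theorem~\ref{main} is postponed to Sect.~\ref{s6}. We assume that $L$ is
trivial until Theorem~\ref{ample}.

\begin{lemma}\label{cases}
Exactly one of the following holds.
\begin{enumerate}
\item[(a)] Contraction with any holomorphic vector field or bivector
field is zero on $\bigoplus H^q(X,\Omega^p_X)$.
\item[(b)] $X$ is a K3 surface.
\item[(c)] There are a holomorphic $1$-form $\alpha$ and a holomorphic
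vector field $\zeta$ with $\alpha(\zeta)=1$.
\end{enumerate}
In case {\rm(c)}, multiplication by $\bar\alpha$ is exact on each
$H^*(X,\Omega^p_X)$, and $\chi=e=K^2=0$.
\end{lemma}

\begin{proof}
The three cases exclude one another. Suppose that (c) fails, so that all
the constants $\alpha(\zeta)$ vanish. Let $\omega$ be a K\"ahler class.
Applying the derivation $\iota_\zeta$ to $\alpha\omega^2=0$ gives
$\alpha\,\omega\,\iota_\zeta\omega=0$ for all $\alpha\in H^{1,0}$. Since
$\omega H^{1,0}=H^{2,1}$, we get $\iota_\zeta\omega=0$. So $\iota_\zeta$
commutes with the Lefschetz operator and lowers degree. It is therefore
zero by the hard Lefschetz theorem.

Let $\pi$ be a bivector field. On $H^{2,1}$ we have
$\iota_\pi(\alpha\omega)=\pm\iota_{\pi(\alpha)}\omega=0$. On $H^{2,0}$
the map $\iota_\pi$ is zero unless $K$ is trivial, and the map on
$H^{2,2}$ is its Serre dual. Abelian surfaces satisfy (c). Hence (a) or
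(b) holds.

In case (c), $\iota_\zeta$ is a contracting homotopy for multiplication
by $\alpha$. Complex conjugation gives the exactness. Then each
$\chi(\Omega^p_X)$ vanishes, and so does $K^2=12\chi-e$.
\end{proof}

Let $S_2=\C^*\times\C$, with coordinates $z,w$, and
$S_3=\C^*\times\C^2$, with coordinates $z,w,s$. In cases (a) and (b) we
define a space $S$, a vector field $\bar x$ on $S$ for each $x\in\E^0$,
and a $3\times3$ matrix $M_x$ of functions on $S$. For odd $x$ we put
$\bar x=0$ and $M_x=0$. An even $x$ is a regular vector field on $Z$.

\smallskip
\noindent{\em Case} (a). Put $S=S_2$ and
$\bar x=(x^t\pa_t+x^w\pa_w)|_{s=0}$. The matrix $M_x$ is block diagonal.
Its blocks are the Jacobian matrix of $\bar x$ in the coordinates
$(t,w)$, and the function $-\operatorname{div}\bar x$.

\smallskip
\noindent{\em Case} (b). Put $S=S_3$. A symplectic form identifies $Z$
with $X\times S$, and $x=\bar x$ is a vector field on $S$. Let $M_x$ be
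its Jacobian matrix in the coordinates $(t,w,s)$.

\smallskip
Let $U\subset V^0$ be $\C[z^{\pm1}]\pa_w$ in case (a), and
$V^0=\C[z^{\pm1}]\pa_w\oplus\C[z^{\pm1}]\pa_s$ in case (b). An element
$u\in U$ is a section of $S\to\C^*$, and we identify it with its graph.
Let $V'$ be the sum of the remaining summands of $V^0$ in
Lemma~\ref{negative}. Polynomial functions on $U=V^0/V'$ then form a
subalgebra of $\F$. In case (a), the operator attached to such a
function is obtained by substituting
$u(z)=\sum_m\fa_m([{\rm pt}])z^{-m}$, with $\fa_0([{\rm pt}])$ replaced
by the zero mode $-J(1,[{\rm pt}])\in R$.

Write $\oint$ for the residue along the graph of $u$, so that
$\oint dt=1$. Write $D$ for the derivative $d/dt$ along the graph.

\begin{definition}
In cases (a) and (b), for $x,y\in\E^0$ put
\[
P(x,y)=\oint\tr(dM_x\,M_y),\qquad
G(x,y)=\oint D^2(\bar x^t)\,D(\bar y^t)\,dt .
\]
In case (c) put $P=G=0$. Extend both by zero when $x$ or $y$ has
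positive degree, and set
\[
\nu=-\frac\chi2\,P+\frac{K^2}{12}\,G .
\]
\end{definition}

\begin{theorem}\label{main}
Let $X$ be any smooth projective surface. There is a graded linear map
$\rho:\E_X\to\operatorname{End}(\tH_X)$ extending the action of the
Heisenberg algebra, such that for all $x,y\in\E_X$
\[
[\rho(x),\rho(y)]=\rho([x,y])-\frac\chi2\,P(x,y)+\frac{K^2}{12}\,G(x,y).
\]
It has the following properties.
\begin{enumerate}
\item[(i)] The operator $\rho J(z^mw^p,\gamma)$ is $R$-linear. On
$\HH_X=\tH_X/\mathfrak m\tH_X$ it has the same term of degree $p+1$ as
$\mathfrak J^p_m(\gamma)$.
\item[(ii)] If $K^2=0$, then $\rho(\E_X)$ is closed under the bracket.
\item[(iii)] If $K^2\ne0$, then $\nu$ is not cohomologous to a cocycle
with values in $\rho(\E^2)$. So the nonlinear term cannot be removed by
adding elements of $\F$ to the operators $\rho(x)$, $x\in\E^0$.
\end{enumerate}
\end{theorem}

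The map $\rho$ will come from Proposition~\ref{criterion}. The form
$\lambda$ will be $e/24$ times the coefficient of $\pa_t$ in a vector
field of weight zero.

Now let $X$ be a K3 or abelian surface with symplectic form $\sigma$, so
that $Z=X\times S_3$ and $\theta=s\sigma$. Let $\Lambda$ be the operator
on $\HH_X$ given by contraction with the Poisson bivector of $\Xn$. We
normalize it to be the Lefschetz dual of the cup product with the
induced symplectic form. Their commutator is then $p-n$ on
$H^{p,q}(\Xn)$.

By Hodge theory and the K\"ahler identities, $\E_X$ can be computed by
replacing the forms on $X$ with harmonic forms. In particular it
contains the subalgebra
\[
\T=\Big(H^{2,*}(X)\otimes\Omega^1(S_3)/d\cO(S_3)\ \oplus\
H^{1,*}(X)\otimes\cO(S_3)\Big)\Big/\mathfrak z ,
\]
where $\mathfrak z$ is spanned by $H^{1,*}\otimes1$ and by
$H^{2,q}\otimes dt$ for $q<2$.

\begin{theorem}\label{geom}
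Let $X$ be a K3 or abelian surface.
\begin{enumerate}
\item[(i)] The operator $\tilde{\mathfrak d}=\frac12\rho J(w^2,1)$ is
the cup product with a class in $R\otimes H^*(\Xn)$, and it reduces to
$\mathfrak d$ modulo $\mathfrak m$. The operator
$\tilde\Lambda=\rho(s\pa_w)$ is the sum of $\Lambda$ and an operator on
$R$.
\item[(ii)] Modulo $\mathfrak m$, the identity and the operators
$\rho J(h,\gamma)$ span $\W_X$.
\item[(iii)] The map $\rho$ is injective on $\T$. The Lie superalgebra
generated by the $\fa_m(\gamma)$, $\tilde{\mathfrak d}$ and
$\tilde\Lambda$ is $\rho(\T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $K^2=0$, we have $\nu(x,\,\cdot\,)=0$ whenever $x$ is a vector
field on $S_3$ with constant Jacobian matrix. This applies to $\pa_w$,
to $s\pa_w$, and to $J(w^2,1)=-2w\pa_t$.

(i) By Lemma~\ref{J} and Theorem~\ref{known}(ii), the operators
$QJ(z^mw,\gamma)$ and $\mathfrak L_m(\gamma)$ have the same commutators
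with the $\fa_n$ on $\HH_X$. Both are normally ordered and quadratic, so
they agree there. Hence
\[
[\tilde{\mathfrak d},\fa_n(\gamma)]=n\,\rho J(z^nw,\gamma)
\equiv n\,\mathfrak L_n(\gamma)=[\mathfrak d,\fa_n(\gamma)]
\pmod{\mathfrak m}.
\]
So $\tilde{\mathfrak d}-\mathfrak d$ is a scalar on $\HH_X$, and it is
zero because its charge is $1$.

For $\gamma\in H^{0,*}$, the commutator of the zero mode $\gamma\pa_w$
with $\tilde{\mathfrak d}$ is $\rho J(w,\gamma)$. This operator
supercommutes with all zero modes, so it is $\mathfrak L_0(\gamma)$ plus
a scalar. Therefore $\tilde{\mathfrak d}-\mathfrak d$ is linear in the
generators of $R$, and its coefficients are cup products.

The vector fields $w\pa_s=J(w,\sigma)$, $w\pa_w-s\pa_s$ and $s\pa_w$
form an $\mathfrak{sl}_2$-triple of weight zero. Each of them acts as
the sum of an operator on $R$ and a normally ordered operator on
$\HH_X$. The latter operators again form a triple. The first is
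$\mathfrak L_0(\sigma)$. The second has eigenvalue $p-1$ on
$\fa_m(H^{p,q})$, so it equals $p-n$ on $H^{p,q}(\Xn)$. Two members of a
finite-dimensional triple determine the third, which is thus $\Lambda$.

(ii) Let $\W\subset\T$ be spanned by $C$ and the $J(h,\gamma)$. On a K3
surface the entries of $M_x$, for $x\in\W$, depend only on $z$ and $w$.
Every $1$-form on $S_2$ is congruent to some $\lambda_h+a\,dt$. By
(\ref{loop}) below, $\rho(\W)$ is therefore closed under the bracket. On
an abelian surface this holds because $\nu=0$. We have
\[
\{w^2,z^mw^p\}=-2m\,z^mw^{p+1},\qquad\{zw^p,z^{-1}w\}=(p+1)\,w^p .
\]
Induction on $p$, first in nonzero weight and then in weight zero, shows
that $\rho(\W)$ is generated by the $\fa_m(\gamma)$ and
$\tilde{\mathfrak d}$. By Theorem~\ref{known}(iii), the same induction
shows that $\W_X$ is generated by the $\fa_m(\gamma)$ and $\mathfrak d$.
Now apply (i).

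(iii) The space $\rho(\T)$ is closed under the bracket, since it
contains the values of $\nu$. To prove generation, it suffices to show
that $\T=\sum_j(\ad s\pa_w)^j\,\W$. This is clear for the summand
$H^{1,*}\otimes\cO(S_3)$. In weight $m$ and degree $r\ge1$ in $(w,s)$,
the space $\Omega^1(S_3)/d\cO(S_3)$ consists of the forms
\[
z^m\big(f\,dt+g\,(w\,ds-s\,dw)\big),
\]
where $f$ and $g$ are binary forms of degrees $r$ and $r-2$. The algebra
$\W$ supplies $z^mw^r\,dt$, which generates all the terms $f\,dt$. It
also supplies
\[
z^mw^{r-1}ds\equiv\frac{r-1}{r}\,z^mw^{r-2}(w\,ds-s\,dw)
-\frac mr\,z^mw^{r-1}s\,dt,
\]
which generates the remaining terms.

For injectivity, by the last assertion of Proposition~\ref{criterion} it
suffices to show that no nonzero element of $\T_k$, $k\ge0$, commutes
with all $z^n\pa_w$ and $z^n\pa_s$. This is clear for functions. In
level $\ge-1$, a $1$-form on $S_3$ modulo exact forms is the same as a
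divergence-free vector field $\xi$, and
$[z^n\pa_w,\xi]=z^n(\pa_w\xi-n\xi^t\pa_w)$. If this and its analogue for
$s$ vanish for all $n$, then $\xi$ has level $-1$.
\end{proof}

\begin{remark}
For a K3 surface the Lie algebra in Theorem~\ref{geom}(iii) is
\[
\Vect_{\rm div=0}(S_3)\ \oplus\ H^{1,1}(X)\otimes\cO(S_3)/\C\ \oplus\
\Omega^1(S_3)/d\cO(S_3).
\]
Vector fields act on the other two summands by Lie derivatives. The
bracket of two vector fields $\xi,\eta$ is their usual bracket minus
$\tr(dM_\xi\,M_\eta)$, and
$[f\gamma,g\gamma']=(\gamma\cdot\gamma')\,f\,dg$. This is a polynomial
form of the toroidal algebras of \cite{Bil2}.
\end{remark}

\begin{theorem}\label{ample}
Let $X$ be any smooth projective surface and let $L$ be ample. Then the
action of the Heisenberg algebra on $R\otimes\HH_{X,L}$ extends to an
action of the Lie superalgebra $\E_{X,L}$. In particular, the polynomial
Lie superalgebra $E(5|10)$ acts faithfully on
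\[
\C[a]\otimes\bigoplus_{n,p,q}
H^q\big((\mathbb P^2)^{[n]},\Omega^p\otimes\cO(1)_n\big).
\]
\end{theorem}

\begin{proof}
By Serre vanishing and duality, $V^0(j)=V^1(j)=0$ for $j\gg0$, and
$V^2(j)=0$ for $j\ll0$. So for $x\in\E_0^0$ of weight zero we may put
\[
\lambda(x)=-\frac12\sideset{}{'}\sum_{j\ge0}
\str\big(x\,|\,V^0(j)\oplus V^1(j)\big)
+\frac12\sideset{}{'}\sum_{j\le0}\str\big(x\,|\,V^2(j)\big).
\]
If $x,y\in\E^0_0$ have weights $m$ and $-m$, then
\[
\str\big([x,y]\,|\,V^i(j)\big)
=\str\big(xy\,|\,V^i(j)\big)-\str\big(xy\,|\,V^i(j+m)\big).
\]
The sums telescope, and (\ref{tate}) gives $\lambda([x,y])=c(x,y)$.
Hence Proposition~\ref{criterion} applies with $\nu=0$.

For $(\mathbb P^2,\cO(1))$ we have $R=\C[a]$ and
$Z\cong(\C^3\setminus0)\times\C^2$. Regular forms on $Z$ extend to
$\C^5$, and $\Omega$ becomes a constant volume form. No nonzero regular
$2$-form or $4$-form is invariant under both $\pa_t$ and $N$. So $\pa$
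identifies $\E^0$ with the closed polynomial $4$-forms and $2$-forms on
$\C^5$, that is, with $E(5|10)$. This superalgebra is simple \cite{Kac}
and $V^0$ acts nontrivially, so the action is faithful.
\end{proof}

\section{\bf Proof of Theorem~\ref{main}}\label{s6}

\subsection{Outline of the proof}
By Proposition~\ref{criterion}, two things must be shown: that $\nu$ is
a cocycle, and that it agrees with $c$ on $\E^0_0$ up to a coboundary.

In case (c) this is immediate. Multiplication by the closed form
$\bar\alpha$ is an odd differential on each $V(j)$. It is exact by
Lemma~\ref{cases}, and it supercommutes with $\E_0^0$. So every
supertrace in (\ref{tate}) vanishes, and we take $\lambda=0$. In the
next three subsections we assume (a) or (b).

\subsection{The action of $\E_0^0$ on $V$}\label{level0}
Put
\[
\ell_m=-z^m\pa_t+\tfrac m2\,z^mN,\qquad H=w\pa_w-s\pa_s .
\]
Then $[\ell_m,\ell_n]=(m-n)\ell_{m+n}$. Let $\alpha,\kappa,\zeta,\pi$
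run over the holomorphic $1$-forms, $2$-forms, vector fields and
bivector fields on $X$. Let $\tilde\zeta$ be the natural lift of $\zeta$
to the total space of $K$.

A vector field of level $0$ covers a vector field on $Y$ and is linear
on the fibres. A $1$-form of level $0$ killed by $\iota_N$ is a section
of $\Omega_Y^1\otimes(\cO\oplus K^{-1})$. Hence $\E_0^0$ is spanned by
the $\ell_m$ and by the products of powers of $z$ with
\[
H;\qquad \kappa w\pa_s,\ \ w\alpha,\ \ w\,dt;\qquad
\tilde\zeta,\ \ \pi s\pa_w,\ \ \iota_\zeta\theta,\ \ \pi s\,dt .
\]

The space $V$ is the sum of three parts, with coefficients in $H^{p,*}$
for $p=0,1,2$. The element $H$ acts on the $p$-th part by $p-1$. The
element $\ell_m$ sends the mode $z^j$ to
\begin{equation}\label{ell}
-(j+\tfrac m2)\,z^{j+m}\quad(p=0,2),\qquad -j\,z^{j+m}\quad(p=1).
\end{equation}

Assume (a). The elements of the second group have positive eigenvalue
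for $\ad H$, so they increase $p$. We claim that those of the third
group act by zero. Represent an element of $V$ by $z^j$ times a harmonic
form $\gamma$. By (\ref{bracket}), its bracket with an element of the
third group has as coefficient a multiple of $\iota_\zeta\gamma$,
$\iota_\pi\gamma$ or $\mathcal L_\zeta\gamma$. The first two are
$\bar\pa$-exact by (a). The last is $\bar\pa$-exact because a connected
group of automorphisms acts trivially on $H^*(X)$. This proves the
claim. So $\E_0^0$ preserves the decreasing filtration of $V$ by $p$,
and only the $\ell_m$ and $z^mH$ act on its graded pieces. In particular
$\E_0^0$ preserves $V'$.

Assume (b). Then $V$ is even, so the odd elements act by zero. The even
part of $\E^0_0$ is spanned by the $\ell_m$ and the $z^mB$, where
$B\in\mathfrak{sl}_2$ is a linear vector field in $(w,s)$. Here $V'=0$.

\subsection{The cocycle condition}
A vector field on $S$ moves graphs, and so $\Vect(S)$ acts on functions
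on $U$. In case (a), $\xi$ acts through the variation
$\delta u=\xi^w-\xi^t\,Du$, evaluated on the graph. In case (b) there is
a second, identical formula for the coordinate $s$. This action is
faithful.

\begin{lemma}\label{descend}
An element $x\in\E^0$ preserves the functions on $U$ and acts on them as
$\bar x$. The map $x\mapsto\bar x$ is a homomorphism
$\E^0\to\Vect(S)$.
\end{lemma}

\begin{proof}
The derivative of (\ref{field}) in a direction $v'\in V'$ is
$[v',(e^{\ad v}x)_0]$. It lies in $V'$ by Sect.~\ref{level0}. So the
vector field (\ref{field}) descends to $V^0/V'=U$, and it can be
computed at the points $u\in U$. There $e^{\ad u}$ is the pullback by
the fibrewise translation by $u$. For even $x$, the $U$-component of
$(e^{\ad u}x)_{-1}$ is therefore the variation of the graph under
$\bar x$. For odd $x$ it vanishes by parity. The last assertion follows
because $\Vect(S)$ acts faithfully.
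\end{proof}

The same description of $e^{\ad u}$ gives
\begin{equation}\label{loop}
F_{\eta\wedge\mu}=\oint\eta\qquad\text{for every $1$-form $\eta$ on }S.
\end{equation}
Indeed, this holds on $U$, and $\eta\wedge\mu$ commutes with $V'$. In
particular the values of $P$ lie in the image of $\E^2$.

By Lemma~\ref{descend}, it is enough to show that $P$ and $G$ are
cocycles on $\Vect(S)$. The identity
\[
M_{[\xi,\xi']}=\xi(M_{\xi'})-\xi'(M_\xi)-[M_\xi,M_{\xi'}]
\]
says that $\xi\mapsto(\xi,-M_\xi)$ is a homomorphism to
$\Vect(S)\ltimes\mathfrak{gl}_3(\cO(S))$. The form $\tr(dM\,M')$ is the
usual cocycle of this current algebra, with values in
$\Omega^1(S)/d\cO(S)$. It is equivariant under $\Vect(S)$, and so is
$\oint$. Hence $P$ is a cocycle.

For $G$, let $\hat\xi$ be the prolongation of $\xi$ to the ring of
functions on jets of graphs. We have $[D,\hat\xi]=D(\xi^t)\,D$, so
$\xi\mapsto D(\xi^t)$ is a $1$-cocycle with values in that ring. The
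skew pairing $(f,g)\mapsto\oint g\,Df\,dt$ is equivariant. Thus $G$ is a
multiple of the cup square of a $1$-cocycle, and is a cocycle.

Both cocycles preserve weight. They send $\E_k^0\times\E_l^0$ to
polynomials of degree $k+l$ in $u$.

\subsection{Comparison in level zero}
In nonzero weight, the three parts of $V$ have superdimensions $\chi$,
$e-2\chi$ and $\chi$. In weight zero the middle part is missing, but its
term in the sum below is zero anyway. By (\ref{tate}) and (\ref{ell}),
for $m>0$,
\begin{align*}
c(\ell_m,\ell_{-m})
&=-\chi\sideset{}{'}\sum_{j=0}^m\Big(j-\frac m2\Big)^2
 +\frac{e-2\chi}{2}\sum_{j=0}^m j(m-j)\\
&=-\chi\,\frac{m^3+2m}{12}+(e-2\chi)\,\frac{m^3-m}{12}
 =\frac{e-3\chi}{12}\,m^3-\frac{e}{12}\,m .
\end{align*}
Let $B,B'$ lie in $\C H$ in case (a), or in $\mathfrak{sl}_2$ in case
(b). Regarding them as $2\times2$ matrices, we find in the same way
\[
c(z^mB,z^{-m}B')=-\frac\chi2\,m\tr(BB'),\qquad
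c(\ell_{\pm m},z^{\mp m}B)=0 .
\]
By Sect.~\ref{level0}, the other generators of $\E_0^0$ contribute
nothing to $c$. They also have $\bar x=0$.

The matrices $M_{\ell_m}$ and $M_{z^mB}$ are block triangular. Their
diagonal blocks are $(-m,\frac m2,\frac m2)z^m$ and $(0,B)z^m$. Hence
\[
P(\ell_m,\ell_{-m})=-\tfrac32m^3,\quad G(\ell_m,\ell_{-m})=-m^3,\quad
P(z^mB,z^{-m}B')=m\tr(BB'),
\]
and all other values on these generators vanish. Noether's formula
$e=12\chi-K^2$ now gives
\[
\nu(\ell_m,\ell_{-m})=\frac{9\chi-K^2}{12}\,m^3=\frac{e-3\chi}{12}\,m^3 .
\]
Let $\lambda(x)$ be $-e/24$ times the coefficient of $\ell_0$ in $x$.
This coefficient depends only on $\bar x$. By Lemma~\ref{descend},
$\lambda([x,y])$ equals $-em/12$ on the pair $(\ell_m,\ell_{-m})$ and
vanishes on all other pairs of generators. Therefore
\[
c(x,y)=\nu(x,y)+\lambda([x,y])\qquad\text{on }\E^0_0,
\]
and Proposition~\ref{criterion} produces $\rho$.

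\subsection{Completion of the proof}
The elements $J(h,\gamma)$ commute with the generators $J(1,\kappa)$ of
$R$, $\kappa\in H^{2,*}$, by Lemma~\ref{J}. The cocycle $\nu$ vanishes
on these generators. So $\rho J(h,\gamma)$ is $R$-linear. On $\HH_X$,
the top terms of $\rho J(z^mw^p,\gamma)$ and of $\mathfrak J^p_m(\gamma)$
agree for $p=0$. Both families satisfy the recursion
\[
[T^p_m(\gamma),\fa_n(\gamma')]=pn\,T^{p-1}_{m+n}(\gamma\gamma')
\qquad(p\ge1),
\]
which determines a homogeneous polynomial of positive degree. This
proves (i). Part (ii) follows from (\ref{loop}).

For (iii), let $K^2\ne0$, so that we are in case (a). The map
$\xi\mapsto\xi-(\operatorname{div}\xi)\,s\pa_s$ embeds $\Vect(S_2)$ in
$\E^0$ as a Lie subalgebra. Consider the images of the following vector
fields of level $1$:
\[
x=zw\pa_t,\qquad y=z^{-1}w\pa_t,\qquad x'=w\pa_t,\qquad y'=w^2\pa_w .
\]
They satisfy $[x,y]=-2w^2\pa_t=2[x',y']$. We evaluate cocycles on
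$\Gamma=x\wedge y-2\,x'\wedge y'$.

Suppose that $\nu$ plus the coboundary of $\phi:\E^0\to\F$ takes values
in $\rho(\E^2)$. Passing to a homogeneous component, we may assume that
$\phi$ preserves weight and charge. Then $\phi$ maps level $1$ into
$\F_1=V^2\subset\rho(\E^2)$. The subspace $\rho(\E^2)$ is stable under
$\E^0$, and the brackets in $\Gamma$ cancel. So the coboundary of $\phi$
sends $\Gamma$ into $\rho(\E^2)$. The same is true of $P$, and hence of
$G$.

Write $u=\sum u_nz^n$. Since $G(x',y')=0$, we have
\[
G(\Gamma)=\oint D^2(zu)\,D(z^{-1}u)\,dt=-\sum_n(3n^2+1)\,u_nu_{-n}.
\]
On the other hand, let $\beta\in\E^2$ have level and weight zero. The
restriction of $F_\beta$ to $U$ is obtained by setting $s=0$,
integrating over $X$ and taking the residue along the graph. It is
therefore a multiple of $\oint u^2\,dt=\sum_nu_nu_{-n}$. The function
$G(\Gamma)$ is not of this form. This contradiction proves (iii).
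\qed

\begin{thebibliography}{MMSV}

\bibitem[Bil1]{Bil1} Y.~Billig,
{\em Energy-momentum tensor for the toroidal Lie algebras},
arXiv:math/0201313.

\bibitem[Bil2]{Bil2} Y.~Billig,
{\em Representations of toroidal extended affine Lie algebras},
J. Algebra {\bf 308} (2007) 252--269.

\bibitem[Cos]{Cos} K.~Costello,
{\em M-theory in the Omega-background and 5-dimensional non-commutative
gauge theory}, arXiv:1610.04144.

\bibitem[EM]{EM} S.~Eswara Rao and R.~Moody,
{\em Vertex representations for $N$-toroidal Lie algebras and a
generalization of the Virasoro algebra},
Commun. Math. Phys. {\bf 159} (1994) 239--264.

\bibitem[Fu]{Fu} L.~Fu,
{\em Twisted Hodge groups and deformation theory of Hilbert schemes of
points on surfaces via Hodge modules}, arXiv:2412.09975.

\bibitem[Gro]{Gro} I.~Grojnowski,
{\em Instantons and affine algebras I: the Hilbert scheme and vertex
operators}, Math. Res. Lett. {\bf 3} (1996) 275--291.

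\bibitem[GS]{GS} V.~Guillemin and S.~Sternberg,
{\em An algebraic model of transitive differential geometry},
Bull. Amer. Math. Soc. {\bf 70} (1964) 16--47.

\bibitem[Kac]{Kac} V.~Kac,
{\em Classification of infinite-dimensional simple linearly compact Lie
superalgebras}, Adv. Math. {\bf 139} (1998) 1--55.

\bibitem[Lar]{Lar} T.~Larsson,
{\em Lowest-energy representations of non-centrally extended
diffeomorphism algebras}, Commun. Math. Phys. {\bf 201} (1999) 461--470.

\bibitem[Leh]{Leh} M.~Lehn,
{\em Chern classes of tautological sheaves on Hilbert schemes of points
on surfaces}, Invent. Math. {\bf 136} (1999) 157--207.

\bibitem[LQW]{LQW} W.-P.~Li, Z.~Qin and W.~Wang,
{\em Hilbert schemes and $\W$ algebras},
Int. Math. Res. Not. (2002), no.~27, 1427--1456, arXiv:math/0111047.

\bibitem[MMSV]{MMSV} A.~Mellit, A.~Minets, O.~Schiffmann and E.~Vasserot,
{\em Coherent sheaves on surfaces, COHAs and deformed
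$W_{1+\infty}$-algebras}, arXiv:2311.13415.

\bibitem[Nak]{Nak} H.~Nakajima,
{\em Heisenberg algebra and Hilbert schemes of points on projective
surfaces}, Ann. Math. {\bf 145} (1997) 379--388.

\bibitem[Obe]{Obe} G.~Oberdieck,
{\em A Lie algebra action on the Chow ring of the Hilbert scheme of
points of a K3 surface}, arXiv:1908.08830.

\bibitem[RSW]{RSW} S.~Raghavendran, I.~Saberi and B.~Williams,
{\em Twisted eleven-dimensional supergravity}, arXiv:2111.03049.

\bibitem[RW]{RW} S.~Raghavendran and B.~Williams,
{\em A holographic approach to the six-dimensional superconformal
index}, arXiv:2210.07910.

\end{thebibliography}

\end{document}
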